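\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\title{A short proof of van de Bult's elliptic beta integral transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\II}{I\!I}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Van de Bult \cite{vdB} proved a transformation between an $n$-dimensional and an $m$-dimensional elliptic Selberg integral. We give a proof that uses no other integral evaluation or transformation. For $m=n$, the residues of one elliptic function give a $q$-difference equation for both sides, and this equation forces their ratio to be independent of $2n$ of the parameters. Specializing these parameters one at a time shows that the ratio is $1$, and also gives the cases $m\neq n$.
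\end{abstract}

\maketitle

\section{Introduction}
Since Spiridonov's evaluation of the elliptic beta integral \cite{Spir}, many identities between multivariate elliptic hypergeometric integrals have been found. Most of them are derived from earlier ones, by writing down a double integral and changing the order of integration. This article gives a direct proof of one such identity, Theorem \ref{thmmain} below, which relates elliptic Selberg integrals of two arbitrary dimensions.

The identity was conjectured by Rains \cite{REL}, and it arose in the work of Spiridonov and Vartanov \cite{SV} as an equality of superconformal indices. Van de Bult \cite{vdB} proved it by an induction whose step passes through four double integrals. His proof uses Rains' elliptic Dixon transformation \cite{Rtrafo} or its evaluation case four times, the elliptic beta integral as base case, and a multivariate theta function summation from \cite{Rtrafo}. Related identities have since been obtained by iterating the Dixon transformation \cite{BHPS}, and from the interpolation kernel \cite{Rkernel,ARW}.

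The proof given here needs none of these results and contains no double integrals. It consists of two applications of the residue theorem and a comparison of three coefficients of a Laurent polynomial. The only result we quote is that the integrals continue meromorphically in their parameters, which is already needed to state the theorem.

Several of the ideas have been used before. Deriving recurrences for Selberg integrals by integration by parts is Aomoto's method \cite{Aomoto}, and Kaneko \cite{Kaneko} characterized the classical analogues of our integrals by differential equations. Ito and Noumi \cite{IN} evaluated the elliptic Selberg integral by difference equations, fixing the constant by pinching the contour. The closest antecedent of our difference equation is due to Atai and Noumi \cite{AN}. They deduce from the kernel identities of \cite{Ruijs2,KNS} that integrals of this type are eigenfunctions of van Diejen's operator. Our equation shifts the variables in one direction only, and can be read off from a single elliptic function. Proving identities through uniqueness of solutions that are power series in $p$ is a technique of Rains \cite{Rkernel}; see also \cite{RR} for a type $A$ analogue of the case $m=n$. Finally, the specialization that lowers $m$ was suggested in \cite{REL} and carried out in \cite{vdB}. We do it without breaking the symmetry of the integrand, and use it also to find the normalization.

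Section \ref{secprelim} fixes the notation and contains two elementary lemmas. The transformation is stated and proved in Section \ref{secmain}.

\section{Preliminaries}\label{secprelim}
We always assume $0<|p|,|q|,|t|<1$. The theta function and the elliptic gamma function \cite{Ruijs} are
\[
\theta(x)=(x;p)(p/x;p), \qquad \Gamma(x)=\prod_{r,s\geq 0}\frac{1-p^{r+1}q^{s+1}/x}{1-p^rq^sx},
\]
where $(x;p)=\prod_{r\geq0}(1-xp^r)$. Several arguments, or a sign $\pm$, indicate a product, so that $\Gamma(az^{\pm1})=\Gamma(az,a/z)=\Gamma(az)\Gamma(a/z)$. The definitions give
\begin{gather}
\theta(px)=\theta(1/x)=-x^{-1}\theta(x), \qquad \lim_{x\to1}\frac{\theta(x)}{1-x}=(p;p)^2, \label{eqtheta}\\
\Gamma(qx)=\theta(x)\Gamma(x),\qquad \Gamma(x)\Gamma(pq/x)=1, \qquad \lim_{x\to1}(1-x)\Gamma(x)=\frac{1}{(p;p)(q;q)}. \label{eqgamma}
\end{gather}
They also show that $\Gamma(x)$ is holomorphic for $0<|x|<1$, and that $1/\Gamma(x)$ is holomorphic for $|x|>|pq|$.

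Let $\T$ be the unit circle. For an even number of parameters with $0<|u_r|<1$, the elliptic Selberg integral is
\begin{equation}\label{eqdef}
\II_n(u_1,\ldots,u_N)=\frac{(p;p)^n(q;q)^n\Gamma(t)^n}{2^n n!}\int_{\T^n}
\prod_{1\leq i<j\leq n}\frac{\Gamma(tz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}
\prod_{i=1}^n\frac{\prod_{r=1}^N\Gamma(u_rz_i^{\pm1})}{\Gamma(z_i^{\pm2})}\frac{dz_i}{2\pi i z_i},
\end{equation}
and $\II_0=1$. For other parameters it is defined by the following result of Rains \cite[Section 10]{Rtrafo}.

\begin{thm}\label{thmcont}
The function $\II_n$ extends meromorphically to all $u_r\in\mathbb{C}^*$ and $0<|p|,|q|,|t|<1$. The extension is holomorphic outside the hypersurfaces $t^ip^jq^lu_ru_s=1$, where $i,j,l\geq0$ and $1\leq r\leq s\leq N$.
\end{thm}

By \eqref{eqgamma}, two parameters with product $pq$ can be deleted from $\II_n$. The first lemma describes what happens if their product is $1$. It is a standard residue calculation; compare \cite{vDS} and \cite{IN}.

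\begin{lemma}\label{lempinch}
Let $n\geq1$. The function $\II_n(a,b,u_1,\ldots,u_N)/\Gamma(ab)$ is holomorphic at the points of $ab=1$ that lie on no other hypersurface of Theorem \ref{thmcont}, and
\[
\left.\frac{\II_n(a,b,u_1,\ldots,u_N)}{\Gamma(ab)}\right|_{ab=1}
=\Gamma(t)\prod_{r=1}^N\Gamma(au_r,bu_r)\;\II_{n-1}(ta,tb,u_1,\ldots,u_N).
\]
\end{lemma}

\begin{proof}
The hypersurface $ab=1$ is smooth and connected, so the order of the pole along it and the formula may both be checked on an open piece of it. Take $|p|,|q|,|t|<1/4$ and $|b|,|u_r|<1/2$, and continue $a$ to $1<|a|<2$. The only poles of the integrand in the region $1/2<|z_i|<2$ are at $z_i=a^{\pm1}$. The continuation is therefore obtained by deforming $\T$ to keep $a$ inside and $1/a$ outside.

Now move the contours back to $\T$. Terms with residues in two or more variables vanish, because $1/\Gamma(z_i^{\pm1}z_j^{\pm1})$ is zero when $z_i=z_j^{\pm1}$. The $2n$ terms with one residue are equal by symmetry. Using \eqref{eqgamma} we get
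\[
\II_n(a,b,u_1,\ldots,u_N)=J+\frac{\Gamma(t,ab,b/a)}{\Gamma(a^{-2})}\prod_{r=1}^N\Gamma(u_ra^{\pm1})\;\II_{n-1}(ta,t/a,b,pqa,u_1,\ldots,u_N),
\]
where $J$ is the expression \eqref{eqdef} taken over $\T^n$. Both integrals on the right are holomorphic for $0<|b|<1$. Divide by $\Gamma(ab)$ and put $b=1/a$. Then $J/\Gamma(ab)$ vanishes, and the parameters $b$ and $pqa$ can be deleted.
\end{proof}

The second lemma concerns an operator that will appear as the limit $p\to0$ of our difference equation. Let $T_j$ be the shift $y_j\mapsto qy_j$, and put
\[
D_k=\sum_{j=1}^k \frac{y_j}{1-qy_j^2}\prod_{l\neq j}\frac{y_l-ty_j}{y_l-y_j}\,(T_j-1).
\]

\begin{lemma}\label{lemconst}
Let $f$ be a Laurent polynomial in $y_1,\ldots,y_k$ that is invariant under each inversion $y_j\mapsto 1/y_j$. If $D_kf=0$, then $f$ is constant.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $f\neq0$ and write
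\[
f=\sum_{e=-d}^d f_{|e|}(y_1,\ldots,y_{k-1})\,y_k^e, \qquad f_d\neq0.
\]
For $j<k$, the factor $(y_k-ty_j)/(y_k-y_j)$ tends to $t$ as $y_k\to0$, and to $1$ as $y_k\to\infty$. The coefficient of $T_k-1$ is asymptotic to $y_k$ and to $-t^{k-1}/qy_k$ in these two limits.

The coefficient of $y_k^{-d}$ in the expansion of $D_kf$ at $y_k=0$ is thus $tD_{k-1}f_d$. So $f_d$ is constant by induction, and it remains to show that $d=0$. Suppose $d\geq1$. Since $(T_j-1)f_d=0$ for $j<k$, the coefficient of $y_k^{1-d}$ at $0$ and the coefficient of $y_k^{d-1}$ at $\infty$ give
\[
tD_{k-1}f_{d-1}+(q^{-d}-1)f_d=0,\qquad D_{k-1}f_{d-1}-t^{k-1}q^{-1}(q^d-1)f_d=0.
\]
Hence $(q^{-d}-1)(1-t^kq^{d-1})f_d=0$, which is impossible as $|q|,|t|<1$.
\end{proof}

\section{The main theorem}\label{secmain}
The following is Theorem 3.1 of \cite{vdB}, with the parameters $v_{2j-2},v_{2j-1}$ of that paper renamed $v_j,\bar v_j$. We write
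\[
\bt=(t_0,t_1,t_2,t_3),\qquad \tilde t_r=t/t_r,\qquad \tilde\bt=(\tilde t_0,\tilde t_1,\tilde t_2,\tilde t_3),\qquad \bv=(v_1,\bar v_1,\ldots,v_k,\bar v_k).
\]
As usual, a product $\prod_{i=a}^{b}x_i$ with $b<a-1$ means $\prod_{i=b+1}^{a-1}x_i^{-1}$.

\begin{thm}\label{thmmain}
Let $m,n\geq0$ and $k=m+n$. If $t_0t_1t_2t_3=t^{2+m-n}$ and $v_j\bar v_j=pq/t$ for $1\leq j\leq k$, then
\begin{equation}\label{eqmain}
\II_n(\bt,\bv)=\prod_{i=m+1}^n\prod_{0\leq r<s\leq3}\Gamma(t^{n-i}t_rt_s)\;\prod_{j=1}^k\prod_{r=0}^3\Gamma(t_rv_j,t_r\bar v_j)\;\II_m(\tilde\bt,\bv)
\end{equation}
as meromorphic functions of the parameters.
\end{thm}

The balancing conditions define a connected manifold, which lies in none of the hypersurfaces of Theorem \ref{thmcont}. Both sides are integrals over tori when $|t|<|t_r|<1$ and $|v_j|,|\bar v_j|<1$. We always regard $\bar v_j$ as a function of $v_j$.

Denote the two sides of \eqref{eqmain} by $L_{n,m}(\bt)$ and $R_{n,m}(\bt)$. The prefactor on the right is $\kappa_{n-m}(\bt)\Pi_k(\bt)$, where
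\[
\kappa_d(\bt)=\prod_{i=0}^{d-1}\prod_{0\leq r<s\leq 3}\Gamma(t^it_rt_s),\qquad
\Pi_k(\bt)=\prod_{j=1}^k\prod_{r=0}^3\Gamma(t_rv_j,t_r\bar v_j)=\prod_{j=1}^k\prod_{r=0}^3\frac{\Gamma(t_rv_j)}{\Gamma(\tilde t_rv_j)}.
\]
The balancing condition gives
\begin{equation}\label{eqcompl}
\tilde t_r\tilde t_s=t^{n-m}t_{r'}t_{s'} \qquad\text{whenever } \{r,s,r',s'\}=\{0,1,2,3\}.
\end{equation}
Hence the prefactor is inverted by $(n,m,\bt)\mapsto(m,n,\tilde\bt)$. For any constant $C$ we therefore have
\begin{equation}\label{eqsym}
L_{n,m}(\bt)=C\,R_{n,m}(\bt)\quad\Longleftrightarrow\quad R_{m,n}(\tilde\bt)=C\,L_{m,n}(\tilde\bt).
\end{equation}

The proof has three steps. In the first we show that $L_{n,n}$ and $R_{n,n}$ satisfy the same difference equation in the $v_j$. In the second we deduce that their ratio does not depend on the $v_j$. In the third we specialize the $v_j$ one by one, until no integral is left.

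\begin{proof}
The case $m=n=0$ reads $1=1$. In the first two steps we take $m=n\geq1$, so that $k=2n$ and $\prod_rt_r=\prod_r\tilde t_r=t^2$, and we write $L=L_{n,n}(\bt)$ and $R=R_{n,n}(\bt)$.

\medskip
\noindent\emph{Step 1. The difference equation.}
Assume that
\begin{equation}\label{eqrange}
|p|<|q|,\qquad |t|<|t_r|<1,\qquad |p/t|<|v_j|<1,
\end{equation}
with the $v_j$ generic. Let $T_j$ be the shift $v_j\mapsto qv_j$. Then $L$, $R$ and their shifts are given by integrals over $\T^n$. We claim that, for one and the same function $V$, both $F=L$ and $F=R$ satisfy
\begin{equation}\label{eqdiff}
\sum_{j=1}^kA_j\,T_jF=VF,\qquad\text{where}\quad
A_j=\frac{\prod_{r=0}^3\theta(\tilde t_rv_j)}{v_j\,\theta(tv_j^2)}\prod_{l\neq j}\frac{\theta(tv_j/v_l)}{\theta(v_j/v_l)}.
\end{equation}

Let $\Phi(z)$ be the integrand of $L$. As $\Gamma(\bar v_jz_i^{\pm1})=1/\Gamma(tv_jz_i^{\pm1})$, we have
\[
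T_j\Phi=H(v_j)\Phi,\qquad\text{where}\quad H(w)=\prod_{i=1}^n\frac{\theta(wz_i^{\pm1})}{\theta(twz_i^{\pm1})}.
\]
Consider the function
\[
E(w)=\frac{\prod_{r=0}^3\theta(\tilde t_rw)}{w\,\theta(tw^2)}\cdot\prod_{j=1}^k\frac{\theta(tw/v_j)}{\theta(w/v_j)}\cdot H(w).
\]
Under $w\mapsto pw$ its three factors are multiplied by $1$, $t^{-k}$ and $t^{2n}$, by \eqref{eqtheta}. So $E(pw)=E(w)$, and the residues of $E(w)\,dw/w$ on $\mathbb{C}^*/p^{\mathbb{Z}}$ add up to zero. For almost all $z\in\T^n$ the poles are simple, and they are of three kinds. Put $\gamma=-\theta(t)/(p;p)^2$, which is nonzero because $|p|<|t|<1$.

\smallskip
(a) At $w=v_j$ the residue is $\gamma A_jH(v_j)$.

\smallskip
(b) There are four poles with $tw^2\in\{1,p\}$. By \eqref{eqtheta}, $H(w)=t^{-n}$ if $tw^2=1$, and $H(w)=1$ if $tw^2=p$. In both cases \eqref{eqtheta} and $\prod_r t_r=t^2$ give $\prod_r\theta(\tilde t_rw)=\prod_r\theta(t_rw)$. The sum of these four residues, which we call $-\gamma V$, is therefore independent of $z$ and invariant under $\bt\mapsto\tilde\bt$.

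\smallskip
(c) The remaining poles are at $w=z_i^{\pm1}/t$. We show that each of their residues integrates to zero against $\Phi$. By symmetry in the $z_i^{\pm1}$ it is enough to treat $w=1/tz_1$. The substitution $w=1/tx$ turns $E(w)\,dw/w$ into
\[
\frac{\prod_{r=0}^3\theta(t_rx)}{x\,\theta(tx^2)}\prod_{j=1}^k\frac{\theta(v_jx)}{\theta(tv_jx)}\prod_{i=1}^n\frac{\theta(txz_i^{\pm1})}{\theta(xz_i^{\pm1})}\,\frac{dx}{x}.
\]
The residue of this at $x=z_1$ is $\gamma z_1^{-1}\theta(qz_1^2)\,g(qz_1)/g(z_1)$, where
\[
g(x)=\frac{\prod_{r=0}^3\Gamma(t_rx)}{\Gamma(x^2)}\prod_{j=1}^k\frac{\Gamma(v_jx)}{\Gamma(tv_jx)}\prod_{i=2}^n\frac{\Gamma(txz_i^{\pm1})}{\Gamma(xz_i^{\pm1})}.
\]
The part of $\Phi$ that depends on $z_1$ is $g(z_1)g(1/z_1)$. Up to a factor independent of $z_1$, the residue times $\Phi$ is thus
\[
h(z_1)=z_1^{-1}\theta(qz_1^2)\,g(qz_1)\,g(1/z_1).
\]
For $|q|\leq|x|\leq1$, the conditions \eqref{eqrange} ensure that all arguments in the numerator of $g(x)$ have modulus less than $1$, and all those in the denominator have modulus greater than $|pq|$. So $h$ is holomorphic for $1\leq|z_1|\leq1/|q|$. By \eqref{eqtheta} it satisfies $h(1/qz_1)=-h(z_1)$. The constant term of its Laurent series is therefore zero, as required.

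\smallskip
Multiplying the sum of all residues by $\Phi$ and integrating over $\T^n$ now gives \eqref{eqdiff} for $F=L$. By (b), $L_{n,n}(\tilde\bt)$ satisfies the same equation with the same $V$, except that $\tilde t_r$ is replaced by $t_r$ in $A_j$. Since
\[
R=\Pi_k(\bt)\,L_{n,n}(\tilde\bt)\qquad\text{and}\qquad \frac{T_j\Pi_k(\bt)}{\Pi_k(\bt)}=\prod_{r=0}^3\frac{\theta(t_rv_j)}{\theta(\tilde t_rv_j)},
\]
this is \eqref{eqdiff} for $F=R$.

\medskip
\noindent\emph{Step 2. The ratio $L/R$ does not depend on the $v_j$.}
Fix $q$, $t$ and $\bt$ with $|t|<|t_r|<1$, and put
\[
p=tc^2/q,\qquad v_j=cy_j,\qquad \bar v_j=c/y_j.
\]
Then $T_j$ is the shift $y_j\mapsto qy_j$, and for given $y$ the conditions \eqref{eqrange} hold for all small $c\neq0$. The $y_j$ enter $L$ and $R$ only through factors
\[
\Gamma(cx)=\prod_{r,s\geq0}\frac{1-p^rq^s\,tc/x}{1-p^rq^s\,cx}=1+O(c),
\]
whose Taylor coefficients in $c$ are Laurent polynomials in $x$. The other factors are holomorphic at $c=0$, uniformly for $z\in\T^n$. Hence $L$ and $R$ are holomorphic at $c=0$, and their Taylor coefficients are Laurent polynomials in $y$, invariant under each $y_j\mapsto1/y_j$.

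The value $R_0$ of $R$ at $c=0$ does not depend on $y$, as it is $\II_n(\tilde\bt)$ at $p=0$. It is positive when $q$, $t$ and the $t_r$ are positive, because the integrand is then nonnegative and not identically zero. We restrict $(q,t,\bt)$ to the nonempty open set where $R_0\neq0$. Then
\[
\rho=L/R=\sum_{d\geq0}\rho_d(y)\,c^d,
\]
where the $\rho_d$ are again Laurent polynomials invariant under inversions. Comparing \eqref{eqdiff} for $L=\rho R$ and for $R$ eliminates $V$:
\begin{equation}\label{eqratio}
\sum_{j=1}^kA_j\,(T_jR)\,(T_j\rho-\rho)=0.
\end{equation}
We have $\theta(c\tilde t_ry_j)=1+O(c)$ and $\theta(tv_j^2)=\theta(pqy_j^2)=-\theta(qy_j^2)/qy_j^2$, so that
\[
-\frac{c}{q}\,A_j=\frac{y_j}{1-qy_j^2}\prod_{l\neq j}\frac{y_l-ty_j}{y_l-y_j}+O(c).
\]
Suppose some $\rho_d$ is not constant, and take the least such $d$. The lowest order term of \eqref{eqratio} then gives $R_0D_k\rho_d=0$, contrary to Lemma \ref{lemconst}.

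Thus $L/R$ is independent of the $v_j$ on an open set of parameters. By analytic continuation,
\begin{equation}\label{eqC}
L_{n,n}(\bt)=C\,R_{n,n}(\bt)
\end{equation}
everywhere, where $C$ is a meromorphic function of $p$, $q$, $t$ and $\bt$ only.

\medskip
\noindent\emph{Step 3. Lowering the dimension.}
Now let $n\geq0$ and $m\geq1$ be arbitrary, and put $\bt'=(t_0,t_1,t_2,t_3/t)$. We claim that $L_{n,m}(\bt)$ and $R_{n,m}(\bt)$ are holomorphic at generic points of the hypersurface $v_k=t_3/t$, and that on it
\begin{equation}\label{eqlower}
L_{n,m}(\bt)=L_{n,m-1}(\bt'),\qquad R_{n,m}(\bt)=R_{n,m-1}(\bt'),
\end{equation}
with remaining parameters $\bv'=(v_1,\bar v_1,\ldots,v_{k-1},\bar v_{k-1})$.

On this hypersurface, every product of two parameters of either integral varies with $\bt$ or $\bv'$, except for $v_j\bar v_j=pq/t$, $t_3\bar v_k=pq$ and $\tilde t_3v_k=1$. So at a generic point the only singularity allowed by Theorem \ref{thmcont} is the one of $\II_m$ at $\tilde t_3v_k=1$. The claim for $L_{n,m}$ follows by deleting the parameters $t_3$ and $\bar v_k$.

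For $R_{n,m}$, note that $\Pi_k(\bt)$ contains the factor $\Gamma(t_3\bar v_k)=1/\Gamma(\tilde t_3v_k)$. Lemma \ref{lempinch} with $a=\tilde t_3$ and $b=v_k$ therefore shows that $R_{n,m}(\bt)$ is holomorphic, with value
\begin{align*}
&\kappa_{n-m}(\bt)\,\Pi_{k-1}(\bt)\,\Gamma(t_3^2/t)\prod_{r=0}^2\Gamma(t_rt_3/t,\,pqt_r/t_3)\\
&\qquad\times\Gamma(t)\,\Gamma(pqt/t_3^2,\,pq/t)\prod_{r=0}^2\Gamma(\tilde t_r\tilde t_3,\,t_3/t_r)
\prod_{j=1}^{k-1}\Gamma(\tilde t_3v_j,\,\tilde t_3\bar v_j,\,t_3v_j/t,\,t_3\bar v_j/t)\\
&\qquad\times\II_{m-1}(t^2/t_3,\,t_3,\,\tilde t_0,\tilde t_1,\tilde t_2,\,pq/t_3,\,\bv').
\end{align*}
We simplify with $\Gamma(x)\Gamma(pq/x)=1$. The parameters $t_3$ and $pq/t_3$ drop out of the integral, leaving the integral in $R_{n,m-1}(\bt')$. The product over $j$ turns $\Pi_{k-1}(\bt)$ into $\Pi_{k-1}(\bt')$. The other gamma functions cancel in pairs, apart from
\[
\kappa_{n-m}(\bt)\prod_{r=0}^2\Gamma(t_rt_3/t,\,\tilde t_r\tilde t_3)=\kappa_{n-m+1}(\bt'),
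\]
where we used \eqref{eqcompl}. This proves \eqref{eqlower}.

To finish, fix generic $p$, $q$, $t$ and $\bt$ in \eqref{eqC}, so that $C$ is a number. Applying \eqref{eqlower} repeatedly gives
\begin{equation}\label{eqall}
L_{n,m}(t_0,t_1,t_2,t^{m-n}t_3)=C\,R_{n,m}(t_0,t_1,t_2,t^{m-n}t_3)\qquad(0\leq m\leq n).
\end{equation}
By \eqref{eqsym}, the case $m=0$ is a relation $R_{0,n}=C\,L_{0,n}$. Another $n$ applications of \eqref{eqlower} reduce it to $R_{0,0}=C\,L_{0,0}$, that is, to $C=1$. Now \eqref{eqall} is the theorem for $m\leq n$, and \eqref{eqsym} gives it for $m>n$.
\end{proof}

\end{document}
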